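\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}

\title[Interpolation and densities along subvarieties]{Interpolation sequences
for the Bargmann-Fock space and densities along subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\BF}{\mathfrak{BF}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\co}{{\mathscr O}}
\newcommand{\cx}{{\mathscr X}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rmk}{\medskip\noindent{\bf Remark.}\ \ }

\newtheorem{thm}{Theorem}
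\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{defn}{Definition}

\begin{document}

\begin{abstract}
We consider the sequences in $\C^n$ on which all weighted $\ell^p$ data can be
interpolated by functions in a generalized Bargmann-Fock space. To a sequence we
attach $n$ densities. The $d$-th one is the largest number of its points that an
analytic set of dimension $d$ can collect per unit of volume.

We show that these densities determine the multiple of the weight at which
interpolation begins, up to a factor $O(\log n\log\log n)$ that depends neither on
the sequence nor on the weight. Complete intersections show that this factor cannot
be smaller than $1+\frac12+\dots+\frac1n$.
\end{abstract}

\maketitle

\section*{Introduction}

Write $\omega=\ii\ddbar|z|^2$ and $dd^c=\frac{\ii}{\pi}\ddbar$. Let $\vp$ be a
plurisubharmonic function on $\C^n$ whose curvature $\theta=dd^c\vp$ lies between two
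positive multiples of $\omega$. For $1\le p\le\infty$, the generalized Bargmann-Fock
space is
\[
\BF^p_\vp:=\left\{F\in\co(\C^n)\ ;\ Fe^{-\vp}\in L^p(\C^n)\right\}.
\]
Convolution with a smooth radial bump changes $\vp$ by a bounded function, so we may
and do assume that $\theta$ has bounded derivatives of all orders. The volume of an
analytic set $V$ of pure dimension $d$ is
\[
\vol_\vp(V):=\frac1{d!}\int_V\theta^d .
\]
For the classical weight $\vp=\frac\pi2|z|^2$ this is the Euclidean volume.
Throughout the paper, $\Lambda$ is a uniformly separated sequence in $\C^n$.

\begin{defn}
We call $\Lambda$ an interpolation sequence for $\BF^p_\vp$ if the map
$F\mapsto Fe^{-\vp}|_\Lambda$ sends $\BF^p_\vp$ onto $\ell^p(\Lambda)$. The
interpolation threshold of $\Lambda$ is
\[
\tau(\Lambda):=\inf\{t>0\ ;\ \Lambda\text{ is an interpolation sequence for }
\BF^p_{t\vp}\}.
\]
\end{defn}

The threshold does not depend on $p$, and interpolation holds for every
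$t>\tau(\Lambda)$ (Lemma~\ref{lagrange}). Our aim is to read $\tau(\Lambda)$ from the
geometry of $\Lambda$. Let $N_r(S)$ denote the open $r$-neighborhood of a set $S$.

\begin{defn}
For $1\le d\le n$ and $r>0$, let
\[
D_d(\Lambda,r):=\sup\frac{\#S}{\vol_\vp(V)},
\]
where $S$ runs over the non-empty finite subsets of $\Lambda$, and $V$ over the closed
analytic subsets of $N_r(S)$ of pure dimension $d$ that contain $S$. This quantity is
non-increasing in $r$. We set
\[
D_d(\Lambda):=\lim_{r\to\infty}D_d(\Lambda,r)\qquad\text{and}\qquad
\delta(\Lambda):=\max_{1\le d\le n}D_d(\Lambda)^{1/d}.
\]
\end{defn}

\rmk {\it The number $D_n$ is the usual upper Beurling density
(Proposition~\ref{density-properties}). The sets $V$ may be singular, and each point
of $S$ is counted once. Replacing $\vp$ by $t\vp$ divides $D_d$ by $t^d$, so $\delta$
scales in the same way as $\tau$.}

\medskip

We prove three theorems.

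\begin{thm}\label{nec-thm}
If $\Lambda$ is an interpolation sequence for $\BF^p_\vp$ for some $p$, then
$D_d(\Lambda)\le1$ for $d=1,\dots,n$.
\end{thm}

\begin{thm}\label{suf-thm}
There is an absolute constant $C_0$ such that each of the following conditions implies
that $\Lambda$ is an interpolation sequence for $\BF^p_\vp$ for every $p$.
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{d=1}^n d\left(\frac{D_d(\Lambda)}{d!}\right)^{1/d}<1$.
\item[(b)] $n\ge3$ and $C_0\,\delta(\Lambda)\log n\log\log n<1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{ex-thm}
Let $\vp=\frac\pi2|z|^2$ and let $s_1\ge\dots\ge s_n>0$ be rational. There is a
periodic sequence $\Lambda$ with
\[
D_d(\Lambda)\le d!\,s_1\cdots s_d\quad(1\le d\le n)\qquad\text{and}\qquad
\tau(\Lambda)\ge s_1+\dots+s_n .
\]
\end{thm}

Applying the first two theorems to $t\vp$, and the third with $s_j=1/j$, gives the
following statement.

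\begin{cor}
Let $\kappa_n$ be the least constant such that
\[
\delta(\Lambda)\le\tau(\Lambda)\le\kappa_n\,\delta(\Lambda)
\]
for all weights $\vp$ and all uniformly separated $\Lambda\subset\C^n$. Then
$\kappa_1=1$, $\frac32\le\kappa_2\le1+\sqrt2$, and
\[
1+\frac12+\dots+\frac1n\le\kappa_n\le C_0\log n\log\log n\qquad(n\ge3).
\]
\end{cor}

In words, up to the factor $\kappa_n$, interpolation can fail only because the
sequence crowds onto a subvariety of some dimension. Neither the separation constant
of $\Lambda$ nor the curvature bounds of $\vp$ enter the conditions. In $\C^2$, for
instance, $\max(D_1,D_2)\le1$ is necessary and $D_1+\sqrt{2D_2}<1$ is sufficient. In
any dimension, if balls of radius $r$ contain uniformly $o(r^4)$ points of $\Lambda$,
then $D_d=0$ for $d\ge2$ and we get the exact formula $\tau=D_1$. For general
sequences and $n\ge2$, Theorem~\ref{ex-thm} shows that the inequalities $D_d<1$ are
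not sufficient. We do not know whether the factor $\log\log n$ can be removed.

\medskip

For $n=1$ the identity $\tau=D_1$ is due to Seip and Wallst\'en \cite{seip,sw} for the
classical weight, and to Berndtsson, Ortega-Cerd\`a and Seip \cite{bo,os} for general
weights. In several variables, Lindholm \cite{lindholm} proved the necessary condition
on $D_n$ for homogeneous weights. Gr\"ochenig, Haimi, Ortega-Cerd\`a and Romero
\cite{ghor} obtained a strict inequality for all weights, with volume measured by the
Bergman kernel. Sufficient conditions, which do not match the necessary ones, appear
in \cite{mt,lindholm}, and for lattices in the work of Luef and Wang \cite{lw} on
Seshadri constants. Ortega-Cerd\`a, Schuster and Varolin \cite{osv} stressed that
counting points in balls cannot decide the problem. They proposed an induction on
dimension through interpolation hypersurfaces, carried it out for sequences on
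parallel lines in $\C^2$, and suggested that some further ingredient might be missing.

Our proof of Theorem~\ref{suf-thm} is such an induction, in which the subvarieties are
not given in advance. They are log canonical centers of singular weights constructed
from the sequence. The scheme comes from work on Fujita's conjecture by Angehrn and
Siu \cite{as}, Kawamata \cite{kawamata} and Helmke \cite{helmke}. The ideals of
Lemma~\ref{ideal} are those of \cite{as}, and the idea of keeping one ideal through
several cuts is modelled on \cite{helmke}. To run the scheme at infinitely many points,
we first show that a failure of interpolation survives in a translation invariant
random limit of $\Lambda$, where dimensions can be counted per point. We then count
the functions on a center at a fixed finite weight. This avoids the multiplicities of
the centers and is the source of the nearly logarithmic bound.

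The Corollary has the same shape as the subspace flatness problem of Kannan and
Lov\'asz \cite{kl} on covering radii of lattices, and Theorem~\ref{ex-thm} is the
counterpart of their simplex. That problem has recently been solved with the optimal
order $\log n$; see \cite{wx} and the references there. The proof in \cite{wx} adapts
the variational method of \cite{fujita}, which we do not use.

The paper is arranged in this way. Section~\ref{dens-section} collects some tools and
the basic properties of the densities, and Section~\ref{nec-section} contains the
proof of Theorem~\ref{nec-thm}. Invariant limits are constructed in
Section~\ref{limit-section}, and singular weights are studied in
Section~\ref{sing-section}. These are combined in Section~\ref{suf-section} to prove
Theorem~\ref{suf-thm}. Section~\ref{ex-section} is devoted to Theorem~\ref{ex-thm}.

\section{Densities along subvarieties}\label{dens-section}

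\subsection*{Peak functions}

Let $K_t$ be the reproducing kernel of $\BF^2_{t\vp}$. We use the standard estimates
\begin{equation}\label{kernel}
K_t(z,z)e^{-2t\vp(z)}\simeq1,\qquad
|K_t(z,w)|e^{-t\vp(z)-t\vp(w)}\le Ce^{-a|z-w|},
\end{equation}
and the fact that $|F(z)|e^{-t\vp(z)}$ is at most a constant times the $L^p$ norm of
$Fe^{-t\vp}$ on $B(z,1)$. The constants depend only on $n$, $t$, $p$ and the curvature
bounds; see \cite[\S2.2, \S3.1]{ghor}.

We say that an entire function $F$ has \emph{weight} $t$ if $\hat F:=Fe^{-t\vp}$ grows
at most polynomially. The value of $t$ in the notation $\hat F$ will be clear from the
context. Weights add under multiplication. By \eqref{kernel}, for each $\ve>0$ and
each $x$ a multiple $p_x$ of $K_\ve(\cdot,x)$ satisfies
\[
\hat p_x(x)=1,\qquad|\hat p_x(z)|\le Ce^{-a|z-x|}.
\]
We call it the \emph{peak function} of weight $\ve$ at $x$.

\begin{lem}\label{lagrange}
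Let $\Lambda$ be an interpolation sequence for $\BF^p_{t\vp}$ for some $p$, and let
$t'>t$. Then there are functions $F_\lambda$ of weight $t'$ with
\begin{equation}\label{lag}
\hat F_\lambda(\lambda')=\delta_{\lambda\lambda'}\quad(\lambda,\lambda'\in\Lambda),
\qquad|\hat F_\lambda(z)|\le Ce^{-a|z-\lambda|},
\end{equation}
and $\Lambda$ is an interpolation sequence for $\BF^q_{t'\vp}$ for every $q$.
\end{lem}

\begin{proof}
By the open mapping theorem, the data $\delta_{\lambda\lambda'}$ have interpolants of
uniformly bounded norm in $\BF^p_{t\vp}$, hence in $\BF^\infty_{t\vp}$. Multiply them
by the peak functions $p_\lambda$ of weight $t'-t$. The series
$\sum a_\lambda F_\lambda$ then interpolates any $a\in\ell^q$.
\end{proof}

\subsection*{Elementary properties of the densities}

\begin{lem}\label{stokes}
For $1\le j\le d$ let $\theta_j=s_j\theta+dd^cu_j$ be a semipositive form with bounded
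coefficients, where $u_j$ is smooth and bounded. If $V$ is an analytic subset of pure
dimension $d$ of an open set $\Omega$ and $\chi\in C^\infty_c(\Omega)$, then
\[
\left|\int_V\chi\,\theta_1\wedge\dots\wedge\theta_d-s_1\cdots s_d\int_V\chi\,\theta^d
\right|\le C\int_V|dd^c\chi|\,\theta^d ,
\]
with $C$ independent of $\Omega$, $V$ and $\chi$. In particular, if $\Omega=N_r(S)$
with $S$ finite, then
\begin{equation}\label{stokes-r}
\int_{V\cap N_{r/2}(S)}\theta_1\wedge\dots\wedge\theta_d\le
\left(d!\,s_1\cdots s_d+Cr^{-2}\right)\vol_\vp(V).
\end{equation}
\end{lem}

\begin{proof}
The difference of the two forms is $\sum_jdd^cu_j\wedge\Omega_j$, with $\Omega_j$
closed and bounded. Since the current $[V]$ is closed, we may move $dd^c$ onto $\chi$.
For \eqref{stokes-r}, let $\chi$ be the characteristic function of $N_{3r/4}(S)$
smoothed at scale $r/8$.
\end{proof}

\begin{prop}\label{density-properties}
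The densities have the following properties.
\begin{enumerate}
\item[(A)] Two weights with bounded difference give the same $D_d(\Lambda)$.
\item[(B)] $D_n(\Lambda)=\limsup_{R\to\infty}\sup_z
\#(\Lambda\cap B(z,R))/\vol_\vp(B(z,R))$.
\item[(C)] $D_d(\Lambda,r)\le Cr^{-2d}\sup_z\#(\Lambda\cap B(z,2r))$.
\end{enumerate}
\end{prop}

\begin{proof}
(A) follows from \eqref{stokes-r} with $s_j=1$. Denote the right side of (B) by $D^+$.
The choice $S=\Lambda\cap B(z,R)$ gives $D_n\ge D^+$. Conversely, for large $R$ we have
$\#(S\cap B(z,R))\le(D^++\ve)\vol_\vp(B(z,R))$, and integration over $z\in N_R(S)$ gives
$\#S\le(D^++\ve)\vol_\vp(N_{2R}(S))$. For (C), take a maximal $2r$-separated subset of
$S$. The balls of radius $r$ about its points are disjoint, and by Lelong's inequality
$V$ has volume at least $cr^{2d}$ in each of them.
\end{proof}

\subsection*{Gaussian functions}

Let $e_i$ be entire functions such that $K=\sum|e_i|^2$ is locally bounded. The
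associated \emph{Gaussian function} is $h=\sum\xi_ie_i$, where the $\xi_i$ are
independent standard complex Gaussians. We write $Z(h)$ for its divisor, and we use
three standard facts.

\begin{enumerate}
\item[(G1)] Let $\{e_i\}$ be an orthonormal basis of a closed subspace $H$ of
$\BF^2_{t\vp}$. Then the law of $h$ depends only on $H$, and $h$ almost surely has
weight $t$, because $\int|\hat h|^2(1+|z|)^{-2n-1}$ has finite expectation. If $H$ does
not vanish at a given point, then almost surely neither does $h$.
\item[(G2)] Suppose $K>0$ everywhere, and let $\pi$ be a holomorphic map from a complex
manifold to $\C^n$. Then $0$ is almost surely a regular value of $h\circ\pi$. (Where
$e_i\ne0$, fix the coefficients other than $\xi_i$ and apply Sard's theorem.)
\item[(G3)] Let $h_1,\dots,h_d$ be independent, with variances $K^{(j)}>0$, and put
$\theta_j=\frac12dd^c\log K^{(j)}$. If $V$ has pure dimension $d$, then
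$V\cap Z(h_1)\cap\dots\cap Z(h_d)$ is almost surely discrete, and its expected counting
measure is $\theta_1\wedge\dots\wedge\theta_d\wedge[V]$. This follows from (G2) and the
Lelong-Poincar\'e formula, applied one function at a time, as in \cite{sz}.
\end{enumerate}

For $H=\BF^2_{t\vp}$, the form in (G3) is
\begin{equation}\label{bergman}
\tfrac12dd^c\log K_t(z,z)=t\theta+dd^c(\text{bounded function})\simeq\omega .
\end{equation}
The upper bound comes from \eqref{kernel} and the Cauchy estimates. For the lower bound
at $x$, test the extremal characterization of the Bergman metric with the functions
$(z-x)\cdot\bar v\,p_x(z)$, $|v|=1$.

\section{Necessity: The proof of Theorem~\ref{nec-thm}}\label{nec-section}

It suffices to prove $D_d\le1$ for the weight $t\vp$, for each $t>1$. By
Lemma~\ref{lagrange} we may therefore assume that there are functions $F_\lambda$ of
weight $1$ satisfying \eqref{lag}.

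Fix $\ve>0$. We claim that, after a bounded change of $\vp$, there is $R>0$ such that
\begin{equation}\label{mean}
|\hat F(z)|^2\le(1+\ve)\int_{V}|\hat F|^2\,\frac{\theta^d}{d!}
\end{equation}
whenever $F$ is entire and $V\ni z$ is an analytic subset of $B(z,R)$ of pure dimension
$d$.

Suppose first that $z=0$ and $\vp=\frac\pi2|w|^2$. Lelong's mean value inequality says
that the integral of $|F|^2$ over $V\cap B(0,r)$ is at least $|F(0)|^2$ times the volume
of the ball of radius $r$ in $\C^d$. Integration in $r$ gives
\[
\int_V|F|^2e^{-\pi|w|^2}\ge|F(0)|^2\int_{\{w\in\C^d;\,|w|<R\}}e^{-\pi|w|^2},
\]
and the last integral tends to $1$ as $R\to\infty$. A linear change of variables gives
the same result for any Hermitian form whose curvature obeys the bounds satisfied by
$\theta$, with $R$ depending only on $\ve$ and those bounds. Now fix $R$ and smooth
$\vp$ at a scale $\rho\gg R$. The derivatives of $\theta$ become $O(1/\rho)$. Thus on
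$B(z,R)$ the new weight is the sum of a Hermitian form in $w-z$, a pluriharmonic
function and an error $O_R(1/\rho)$. For large $\rho$ this proves \eqref{mean}. The
smoothing changes neither $D_d$ nor, after normalization, the form of \eqref{lag}.

Let $r>R$, and let $S$ and $V$ be as in the definition of $D_d(\Lambda,r)$, with
$\vol_\vp(V)<\infty$. Write $\|F\|^2_V=\int_V|\hat F|^2\theta^d/d!$. If
$F=\sum_{\lambda\in S}a_\lambda F_\lambda$, then \eqref{mean} and the separation of
$\Lambda$ give
\begin{equation}\label{riesz}
\sum|a_\lambda|^2\le C\|F\|_V^2,
\end{equation}
with $C$ independent of $r$, $S$ and $V$. Take an orthonormal basis $\{e_i\}$ of the
space of such $F$, and put
\[
B(z)=\sum|\hat e_i(z)|^2=\max\{|\hat F(z)|^2\ ;\ \|F\|_V=1\}.
\]
On $V\cap N_{r-R}(S)$ we have $B\le1+\ve$ by \eqref{mean}. On the rest of $V$,
\eqref{riesz} and \eqref{lag} give $B\le C\sum_{\lambda\in S}|\hat F_\lambda|^2\le
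Ce^{-a(r-R)}$, which is less than $1$ for large $r$. Hence
\[
\#S=\int_VB\,\frac{\theta^d}{d!}\le(1+\ve)\vol_\vp(V),
\]
and $D_d(\Lambda)\le1+\ve$. \qed

\section{Invariant weak limits}\label{limit-section}

\subsection*{Intensities}

Consider all translates of the pairs $(S,\theta)$, where $S\subset\Lambda$ is finite.
Their closure, for weak convergence of sets and local smooth convergence of forms, is
compact and metrizable. Let $\cx$ be the open subset of this closure on which the set
is not empty. We write a point of $\cx$ as $(\Sigma,dd^c\psi)$. The potential $\psi$ is
determined up to a pluriharmonic function, and nothing below depends on its choice.
Section~\ref{dens-section} applies to all these $\psi$ with uniform constants, and when
we work on $\cx$ the word ``weight'' refers to multiples of $\psi$.

Let $\mu$ be a translation invariant $\sigma$-finite measure on $\cx$. It may be
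infinite. A measure, set or divisor on $\C^n$ that depends measurably on the point of
$\cx$ is \emph{equivariant} if this dependence commutes with translations. The
\emph{intensity} $\I(\nu)\in[0,\infty]$ of an equivariant positive measure $\nu$ is
defined by
\[
\int\left(\int\chi\,d\nu\right)d\mu=\I(\nu)\int_{\C^n}\chi\qquad(\chi\ge0).
\]
For a discrete set we use its counting measure, and for an analytic set of pure positive
dimension its $\psi$-volume. A discrete equivariant set has intensity zero exactly when
it is empty almost everywhere.

We allow two operations on $\mu$, both of which preserve invariance. One is restriction
to an invariant subset. The other is to adjoin a random divisor whose conditional law
depends equivariantly on the data already present.

We shall need the mass transport principle (cf.\ \cite{blps}): if $Y$ and $A$ are
discrete equivariant sets and $m\ge0$ is an equivariant function on $Y\times A$, then
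\begin{equation}\label{mtp}
\I\Big(\sum_{y,x}m(y,x)\delta_y\Big)=\I\Big(\sum_{y,x}m(y,x)\delta_x\Big).
\end{equation}
Indeed, let $Q$ be the unit cube. By invariance, the mean mass sent from $Q$ to $Q+k$
equals the mean mass sent from $Q-k$ to $Q$. Now sum over $k\in\Z^{2n}$.

The densities enter the proof of Theorem~\ref{suf-thm} only through the next lemma.

\begin{lem}\label{transfer}
Let $V$ be an equivariant analytic subset of $\C^n$ of pure dimension $d$, with
$\I(V)<\infty$, and let $A\subset\Sigma\cap V$ be equivariant. Then
$\I(A)\le D_d(\Lambda)\,\I(V)$.
\end{lem}

\begin{proof}
Let $S\subset A$ be finite. There are translates $(S_j,dd^c\vp_j)$ of finite subsets of
$\Lambda$, with the translated weight, such that $S_j\to S$ point by point and
$dd^c\vp_j\to dd^c\psi$. Lagrange interpolation provides polynomial maps $\Phi_j$ that
tend to the identity and satisfy $\Phi_j(S_j)=S$. For large $j$, the set
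$\Phi_j^{-1}(V)\cap N_r(S_j)$ competes in the definition of $D_d(\Lambda,r)$. In the
limit,
\[
\#S\le D_d(\Lambda,r)\vol_\psi(V\cap N_{r+1}(S)).
\]
Apply this to the part of $A$ in a cube of side $R$, and integrate:
\[
R^{2n}\I(A)\le D_d(\Lambda,r)(R+2r+2)^{2n}\I(V).
\]
Let $R\to\infty$ and then $r\to\infty$.
\end{proof}

\subsection*{A limit without Lagrange functions}

By a \emph{Lagrange function} for a point $x$ of a set $\Gamma$ we mean an entire
function that vanishes on $\Gamma\setminus\{x\}$ but not at $x$.

\begin{prop}\label{limit}
Let $0<t<\tau(\Lambda)$. There are an invariant measure $\mu$ on $\cx$ and an
equivariant set $\Gamma\subset\Sigma$ with $0<\I(\Gamma)\le1$, such that no point of
$\Gamma$ has a Lagrange function in $\BF^2_{t\psi}$.
\end{prop}

For $(\Sigma,dd^c\psi)\in\cx$, let $R:\BF^2_{t\psi}\to\ell^2(\Sigma)$ be the map
$F\mapsto\hat F|_\Sigma$, and let $G_\Sigma=RR^*$ be the Gram matrix. Failure of
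interpolation gives one small eigenvalue. We first show that lowering the weight
produces a fixed proportion of small eigenvalues.

\begin{lem}\label{eigen}
Let $0<t<\tau(\Lambda)$. There are $c>0$, numbers $\ve_j\to0$ and non-empty finite sets
$S_j\subset\Lambda$ such that $G_{S_j}$ has at least $c\,\#S_j$ eigenvalues in
$[0,\ve_j]$.
\end{lem}

\begin{proof}
Fix $\ve>0$ with $t+2\ve<\tau(\Lambda)$. The restriction map from
$\BF^1_{(t+2\ve)\vp}$ to $\ell^1(\Lambda)$ is not onto, so its adjoint is not bounded
below. Thus for each $\eta>0$ there are numbers $|a_x|\le1$, $x\in\Lambda$, with
$|a_{x_0}|\ge\frac12$ for some $x_0$ and
\[
\Big|\sum a_x\hat F(x)\Big|\le\eta\|\hat F\|_{L^1},\qquad F\in\BF^1_{(t+2\ve)\vp}.
\]
Put $b_x=a_x\hat p_{x_0}(x)$, where $p_{x_0}$ has weight $\ve$. For $k\ge1$ let
$S(k)=\{x\,;\,|b_x|\ge e^{-k}\}$. With constants independent of $\eta$,
\[
1\le\#S(k)\le Ck^{2n},\qquad
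\sum_{x\notin S(k)}|b_x|\le e^{-k/2}\sum_x|b_x|^{1/2}\le Ce^{-k/2}.
\]
Given $j$, the first estimate shows that some $k$ of the form $4^ij$ satisfies
\[
\#S(4k)\le4^{2n+1}\#S(k),
\]
and that $k\le k_j$ for some $k_j$ independent of $\eta$. We choose $\eta=e^{-2k_j}$ and
put $S_j=S(4k)$.

Take $\rho$ so large that, on every $\rho$-separated set, the matrix
$(\hat p_y(y'))$ of peak functions of weight $\ve$ is within $\frac12$ of the identity as
an operator on $\ell^\infty$. Since $\Lambda$ is uniformly separated, $S(k)$ contains a
$\rho$-separated set $T$ with $\#T\ge c\,\#S_j$, where $c$ is independent of $j$. For
$y\in T$ there is $g_y$ of weight $\ve$ with $|\hat g_y|\le C$ and
$\hat g_y(y')=\delta_{yy'}$ on $T$. Define $v^y\in\C^{S_j}$ by
$v^y_x=b_x\hat g_y(x)/b_y$. If $f$ is a unit vector of $\BF^2_{t\vp}$, then the choice
$F=fg_yp_{x_0}$ gives
\[
\Big|\sum_{x\in S_j}v^y_x\hat f(x)\Big|\le Ce^k(\eta+e^{-2k})\le Ce^{-k}.
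\]
The restrictions of the $v^y$ to $T$ form the standard basis of $\C^T$. So the $v^y$
span a space of dimension $\#T$, on which
$\|R^*\bar v\|^2\le C\,\#T\,e^{-2k}|v|^2$. Since $\#T\le Ck^{2n}$ and $k\ge j$, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{limit}]
Let $\mu_j$ be the image of Lebesgue measure, divided by $\#S_j$, under the map sending
$z\in\C^n$ to the translate of $(S_j,\theta)$ by $z$. The compact subset of $\cx$ on
which $\Sigma$ meets a given closed ball has $\mu_j$-measure at most the volume of that
ball. Hence a subsequence of the $\mu_j$ converges vaguely to an invariant measure
$\mu$.

Let $\chi\in C_c(\C^n)$, and let $P$ be a continuous function on $[0,\infty)$. We claim
that
\[
\sum_{x\in\Sigma}\chi(x)P(G_\Sigma)_{xx}
\]
is continuous on $\cx$; it clearly has compact support. When translates of $\theta$
converge, then along a subsequence suitable potentials and their reproducing kernels
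converge locally uniformly \cite[\S4.3]{ghor}. Together with \eqref{kernel}, this proves
the claim for polynomials $P$. The general case follows because the $G_\Sigma$ are
uniformly bounded. Therefore
\[
\I\Big(\sum_xP(G_\Sigma)_{xx}\delta_x\Big)=
\lim_j\frac{\operatorname{tr}P(G_{S_j})}{\#S_j}.
\]
In particular $\I(\Sigma)=1$. By Lemma~\ref{eigen}, the limit is at least $c$ if $P\ge0$
and $P=1$ near $0$. Let such $P$ decrease to the characteristic function of $\{0\}$. We
find that the projection $\Pi$ onto $\ker G_\Sigma$ satisfies
$\I(\sum\Pi_{xx}\delta_x)\ge c$.

Put $\Gamma=\{x\in\Sigma\,;\,\Pi_{xx}>0\}$, so that $\I(\Gamma)\ge c$. For
$x\in\Gamma$, the vector $\Pi\delta_x$ is supported in $\Gamma$, is non-zero at $x$, and
is orthogonal to the range of $R$. Hence $x$ has no Lagrange function in
$\BF^2_{t\psi}$.
\end{proof}

\section{Singularities of the weight}\label{sing-section}

\subsection*{Log canonical centers}

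By a \emph{divisor} we now mean a finite sum $D=\sum c_iZ(g_i)$, where the $c_i$ are
positive rationals and the $g_i\not\equiv0$ are entire. If each $g_i$ has weight $t_i$,
we say that $D$ has weight $\sum c_it_i$. Put $u_D=\sum c_i\log|g_i|$.

The divisor is \emph{log canonical} (lc) at $x$ if $e^{-2\gamma u_D}$ is integrable near
$x$ for all $\gamma<1$. Suppose this is so, and let $\fa=(f_1,\dots,f_N)$ be a non-zero
proper ideal of $\co_x$. The threshold $\lct_x(D;\fa)$ is the largest $c\ge0$ for which
$u_D+c\log|f|$ has the same integrability property. Thresholds of functions and of
divisors are defined in the same way.

Let $\pi:X\to\C^n$ be a log resolution. For a component $E$ of its normal crossing
divisor, put
\[
A(E)=1+\ord_E(\det d\pi),\qquad A_D(E)=A(E)-\ord_ED .
\]
Then $D$ is lc at $x$ if and only if $A_D(E)\ge0$ whenever $x\in\pi(E)$. If $\pi$ also
resolves $\fa$, then $\lct_x(D;\fa)$ is the minimum of $A_D(E)/\ord_E\fa$ over those $E$
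with $x\in\pi(E)$ and $\ord_E\fa>0$. In particular it is rational.

A \emph{stratum} is a component of an intersection of divisors $E$ with $A_D(E)=0$; we
count $X$ itself as a stratum. A \emph{center} is the image of a stratum. The centers
form a locally finite family, and those passing through a point where $D$ is lc do not
depend on $\pi$. We shall use three known theorems.

\begin{enumerate}
\item[(L1)] If $D$ is lc at $x$, there is a smallest center $W_x(D)$ through $x$, and it
is normal at $x$. See \cite{kawamata}, and \cite[\S3.4]{fujino-cone} for analytic spaces.
\item[(L2)] Fix $n$ and $N$. Let $D$ and $M$ range over germs of effective divisors in
$\C^n$ with coefficients in $\frac1N\Z$, with $D$ lc. Then the set of thresholds
$\lct_x(D;M)$ contains no infinite increasing sequence. See \cite{hmx}, and
\cite[Theorem 1.6]{fujino-acc} for analytic spaces.
\item[(L3)] Let plurisubharmonic functions $u_\nu$ tend to $u$ in $L^1_{\rm loc}$, and
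let $e^{-2\gamma'u}$ be integrable near $x$. If $\gamma<\gamma'$, then
$e^{-2\gamma u_\nu}$ is integrable on a fixed neighborhood of $x$ for all large $\nu$
\cite[Theorem 0.2]{dk}.
\end{enumerate}

\begin{lem}\label{cut}
Let $D$ be lc at $x$, let $g\not\equiv0$ vanish at $x$, and put $c=\lct_x(D;g)$.
\begin{enumerate}
\item If $D'\ge D$ is lc at $x$, then $W_x(D')\subset W_x(D)$.
\item We have $c>0$ if and only if $g$ does not vanish identically on $W_x(D)$. In that
case $\dim W_x(D+cZ(g))<\dim W_x(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Work on a common log resolution, with divisors $E$ such that $x\in\pi(E)$. If
$A_D(E)=0$ then $A_{D'}(E)=0$, which gives (1). Next, $c=0$ exactly when $\ord_Eg>0$ for
some $E$ with $A_D(E)=0$. This means that $g$ vanishes on some center through $x$, or
equivalently on the smallest one. If $c>0$, a divisor computing $c$ gives a center of
$D+cZ(g)$ through $x$ that lies in $Z(g)$. So the new smallest center lies in
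$W_x(D)\cap Z(g)$.
\end{proof}

\subsection*{Ideals of small colength}

The following lemma is the limiting argument of \cite{as}. The point is that its bounds
do not involve the singularities of the center.

\begin{lem}\label{ideal}
Let $D$ be lc at $x$, with $d=\dim W_x(D)\ge1$, and let $k\ge1$. There is an ideal
$\fa\subset\co_x$ with
\[
\dim\co_x/\fa=\binom{k+d-1}{d}\qquad\text{and}\qquad\lct_x(D;\fa)\le\frac dk .
\]
\end{lem}

\begin{proof}
If $d=n$, take $\fa=\fm_x^k$. Otherwise write $W=W_x(D)$. After blowing up a stratum,
there is a divisor $E$ with $A_D(E)=0$ and $\pi(E)=W$. Choose general points
$q_\nu\in E$ such that $y_\nu=\pi(q_\nu)\to x$. Thus $W$ is smooth at $y_\nu$, the map
$E\to W$ is a submersion at $q_\nu$, and no other component of the normal crossing
divisor passes through $q_\nu$. The ideals
\[
\fa_\nu=\mathscr I_W+\fm_{y_\nu}^k\subset\co_{y_\nu}
\]
have the stated colength. Translate them to $x$. Along a subsequence they converge, in
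the Grassmannian of $\co_x/\fm_x^k$, to an ideal $\fa$ of the same colength. If
$f=(f_1,\dots,f_N)$ generates $\fa$, there are tuples $f_\nu$ with entries in $\fa_\nu$
that converge to $f$ uniformly near $x$.

Let $0<c<\lct_x(D;\fa)$ and $\gamma<1$. By (L3), the function
$e^{-2\gamma u_D}|f_\nu|^{-2\gamma c}$ is integrable near $y_\nu$ for large $\nu$. At
$q_\nu$ choose coordinates beginning with $w_0$ and $w'=(w_1,\dots,w_d)$, where
$E=\{w_0=0\}$ and $w'$ is the pull-back of functions that restrict to coordinates on
$W$. Then $|f_\nu\circ\pi|\lesssim|w_0|+|w'|^k$, and so
\[
|w_0|^{2(1-\gamma)A(E)-2}\left(|w_0|+|w'|^k\right)^{-2\gamma c}
\]
is integrable near the origin. This forces $\gamma c<(1-\gamma)A(E)+d/k$. Now let
$\gamma\to1$.
\end{proof}

\subsection*{Isolated centers give Lagrange functions}

\begin{lem}\label{isolate}
Let $D$ be a divisor of weight $t$, and let $Y$ be uniformly separated. Suppose that for
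each $y\in Y$, either $D$ is not lc at $y$ or $W_y(D)=\{y\}$. If $D$ is lc at $x\in Y$,
then $x$ has a Lagrange function in $\BF^2_{t'\psi}$ for every $t'>t$.
\end{lem}

\begin{proof}
Let $0<\ve<t'-t$. Cutting off the functions $\log|z-y|$ in small disjoint balls, we get
a function $\sigma\le0$ that is smooth off $Y$, equals $\log|z-y|$ near each $y\in Y$,
and satisfies $dd^c\sigma\ge-M\,dd^c\psi$. Fix a rational $\eta\in(0,1)$ with
$M\eta<\ve$.

Let $\gamma_y$ be the supremum of the $\gamma$ for which
$e^{-2\gamma(u_D+\eta\sigma)}$ is integrable near $y$. The hypothesis gives
$\gamma_y<1$ for all $y\in Y$. By Bertini's theorem on a log resolution of $D$ and
$\fm_y$, we have $\gamma_y=\lct_y(0;D+\eta H_y)$, where $H_y$ is a general hyperplane
through $y$. So by (L2) we can choose $\gamma$ with $\sup_y\gamma_y<\gamma<1$. Put
\[
\Psi=\gamma u_D+\eta\sigma+\big((1-\gamma)t+\ve\big)\psi .
\]
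Then
\[
dd^c\Psi\ge(\ve-M\eta)\,dd^c\psi\qquad\text{and}\qquad
\Psi\le(t+\ve)\psi+C\log(2+|z|).
\]
The function $e^{-2\Psi}$ is not integrable near any point of $Y$. It is locally
integrable in a punctured neighborhood of $x$, because $D$ is lc there.

Let $\chi$ be a cut-off function with small support, equal to $1$ near $x$.
H\"ormander's theorem gives $v$ with $\dbar v=\dbar\chi$ and
$\int|v|^2e^{-2\Psi}<\infty$. This $v$ vanishes on $Y$, so $\chi-v$ is a Lagrange
function for $x$, and it has weight $t+\ve$. Multiply it by the peak function at $x$ of
weight $t'-t-\ve$.
\end{proof}

\section{Sufficiency: The proof of Theorem~\ref{suf-thm}}\label{suf-section}

Let $\mu$ and $\Gamma$ be given by Proposition~\ref{limit}. We shall construct
equivariant divisors $D=\sum c_iZ(g_i)$ in which the coefficients $c_i$ and the weights
of the $g_i$ are not random. Let $\Gamma_D$ be the set of points of $\Gamma$ at which $D$
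is lc.

\begin{defn}
A stage consists of a measure, obtained from $\mu$ by the operations of
Section~\ref{limit-section}, and of such a divisor $D$ with $\I(\Gamma_D)>0$. Its weight
is the weight of $D$. It has dimension at most $d$ if, almost everywhere,
$\dim W_x(D)\le d$ for all $x\in\Gamma_D$.
\end{defn}

The divisor $D=0$ gives a stage of weight $0$ and dimension $n$. We want to reach
dimension $0$ while keeping the weight small.

\rmk {\it Thresholds are Borel functions of the divisors by {\rm(L3)}, and by
Lemma~\ref{cut} they determine the smallest centers. The only choices made below are
those of the ideals in Lemma~\ref{ideal}, which range over a Grassmannian. We make them
by applying the Jankov-von Neumann selection theorem to the configuration as seen from
$x$. In this way all the objects are measurable and equivariant.}

\subsection*{Counting functions on the centers}

In the next two lemmas, $D$ is the divisor of a stage of weight $t$, and $V$ is an
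equivariant union of $d$-dimensional centers $W_x(D)$, with $d\ge1$. The first lemma is
a lower bound for the Hilbert function of $V$, in the spirit of \cite{cp}.

\begin{lem}\label{hilbert}
Let $s>0$ and $0\le m<s^d\,\I(V)$. After adjoining some random divisors, there is a
uniformly separated equivariant set $Y\subset V$ with $\I(Y)>m$, each point of which has
a Lagrange function in $\BF^2_{(t+s)\psi}$.
\end{lem}

\begin{proof}
Take $s'<s$ close to $s$, and a large integer $q$. Let $h_1,\dots,h_q$ be independent
Gaussian functions of $\BF^2_{(s'/q)\psi}$. For each set $J$ of $d$ indices, put
\[
Y_J=V\cap\bigcap_{i\in J}Z(h_i).
\]
By (G2), almost surely these sets are discrete, no $h_i$ with $i\notin J$ vanishes at a
point of $Y_J$, and $D$ is lc on $Y_J$. For the last assertion, note that the points of
$V$ where $D$ is not lc form an analytic set of dimension less than $d$.

We claim that
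\[
\I(Y_J)=d!\,(s'/q)^d\,\I(V).
\]
If $\I(V)=\infty$, this follows from (G3) and \eqref{bergman}. Otherwise we also apply
Lemma~\ref{stokes} to $\chi(z/R)$, integrate with respect to the measure, divide by
$R^{2n}$ and let $R\to\infty$. Since $\binom qd d!\,q^{-d}\to1$, we can arrange that
$\bigcup_JY_J$ has intensity greater than $m$. Let $Y$ consist of the points of this
union that have no other point of the union within distance $\rho$. For small $\rho$ we
still have $\I(Y)>m$.

Put $D_J=D+\sum_{i\in J}Z(h_i)$, a divisor of weight $t+ds'/q$. By (G2), a log
resolution $\pi$ of $D$ is almost surely one of $D_J$, the new components being the
smooth divisors $\pi^{-1}Z(h_i)$. Hence $D_J$ is lc wherever $D$ is. Let $y\in Y_J$, and
let $G$ be a stratum for $D$ whose image is a component of $V$ through $y$. A component
of $G\cap\bigcap_{i\in J}\pi^{-1}Z(h_i)$ that meets $\pi^{-1}(y)$ is a stratum for
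$D_J$. Its image is connected and lies in $Y_J$. Thus $W_y(D_J)=\{y\}$.

By Lemma~\ref{isolate}, each point of $Y\cap Y_J$ has a Lagrange function relative to
$Y\cap Y_J$, of weight as close to $t+ds'/q$ as we like. Multiplication by
$\prod_{i\notin J}h_i$ makes it vanish on the rest of $Y$, and brings the weight close
to $t+s'$. A peak function then puts it in $\BF^2_{(t+s)\psi}$.
\end{proof}

The second lemma says that a linear system with more unknowns than equations has a
solution. Its proof is a form of the comparison argument of \cite{rs}.

\begin{lem}\label{siegel}
Let $A\subset\Gamma$ be equivariant, and let $\fa_x\subset\co_x$, $x\in A$, be an
equivariant family of ideals of colength at most $\ell$. Suppose that
$\ell\,\I(A)<s^d\,\I(V)$. Then, on an invariant set of positive measure, the space
\[
H_0=\{g\in\BF^2_{(t+s)\psi}\ ;\ g\in\fa_x\text{ for all }x\in A\}
\]
does not vanish identically on $V$.
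\end{lem}

\begin{proof}
Put $H=\BF^2_{(t+s)\psi}$, and take $Y$ from Lemma~\ref{hilbert} with
$\I(Y)>\ell\,\I(A)$. The restriction map $R:H\to\ell^2(Y)$ is bounded and has dense
range. Choose disjoint balls $B_x$ of equal radius about the points of $A$. In the
weighted Bergman space of $B_x$, let $L_x$ be the orthogonal complement of the functions
whose germ lies in $\fa_x$. Then $\dim L_x\le\ell$. Restriction and projection define a
bounded operator $T:H\to\bigoplus_xL_x$ with kernel $H_0$. Let $U_R$ and $U_T$ be the
partial isometries in the polar decompositions of $R$ and $T$.

Suppose that $H_0$ vanishes on $V$ almost everywhere. Then
$(\ker R)^\perp\subset(\ker T)^\perp$, so
\[
U=U_TU_R^*:\ell^2(Y)\to\bigoplus_xL_x
\]
is an isometry. Let $P_x$ be the projection onto $L_x$, and put
$m(y,x)=\|P_xU\delta_y\|^2$. This function is equivariant, and
\[
\sum_xm(y,x)=1,\qquad\sum_ym(y,x)=\operatorname{tr}(P_xUU^*P_x)\le\ell .
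\]
Now \eqref{mtp} gives $\I(Y)\le\ell\,\I(A)$, a contradiction.
\end{proof}

\subsection*{Lowering the dimension}

\begin{prop}\label{block}
Let $0\le b<d\le n$ and $k\ge1$ be integers, and let $s>0$ satisfy
\begin{equation}\label{s-cond}
s^j>(d-b)\binom{k+d-1}{d}D_j(\Lambda)\qquad\text{for }b<j\le d .
\end{equation}
If there is a stage of weight $t$ and dimension at most $d$, then there is a stage of
dimension at most $b$ whose weight $t'$ satisfies
\[
t'+s\le e^{d/k}(t+s).
\]
\end{prop}

\begin{proof}
Let $D^0$ be the given divisor, and put $\ell=\binom{k+d-1}d$. For any divisor $D$ let
\[
A(D)=\{x\in\Gamma_D\ ;\ \dim W_x(D)>b\}.
\]
For $x\in A(D^0)$, Lemma~\ref{ideal} gives an ideal $\fa_x$ of colength at most $\ell$
with $\lct_x(D^0;\fa_x)\le d/k$. These ideals stay fixed during the whole proof.

Suppose that we have reached a stage with divisor $D\ge D^0$ and weight $w$. By
Lemma~\ref{cut}, the set $A=A(D)$ is contained in $A(D^0)$. If $\I(A)=0$ we stop.
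Otherwise, for some $j$ with $b<j\le d$, the set $A_j$ of points of $A$ with
$\dim W_x(D)=j$ has intensity at least $\I(A)/(d-b)$. Let
$V=\bigcup_{x\in A_j}W_x(D)$. Then
\[
\ell\,\I(A)\le\ell\,(d-b)\,\I(A_j)<s^j\,\I(V).
\]
The last inequality is trivial if $\I(V)=\infty$, and otherwise it follows from
Lemma~\ref{transfer} and \eqref{s-cond}.

Restrict the measure to the invariant set given by Lemma~\ref{siegel}, and adjoin the
divisor of a Gaussian function $g$ of the space $H_0$. By (G1), $g$ has weight $w+s$,
belongs to $\fa_x$ for all $x\in A$, and does not vanish identically on $V$. Put
$c_x=\lct_x(D;g)$ for $x\in A$. By Lemma~\ref{cut}, $c_x>0$ on a set of positive
intensity. The $c_x$ are rational, and by (L2) there is a largest number $c$ that they
take on a set of positive intensity. Thus $c>0$, and almost everywhere $c_x\le c$ for
all $x\in A$.

Put $D'=D+cZ(g)$. At a point $x\in A$, this divisor is lc exactly when $c_x=c$. So $D'$
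defines a stage, whose weight $w'$ satisfies
\[
w'+s=(1+c)(w+s).
\]
By Lemma~\ref{cut}, $A(D')\subset A$, and at each point of $A(D')$ the dimension of the
smallest center has dropped. Hence the procedure stops after at most $d-b$ steps, at a
stage of dimension at most $b$.

Let $D^0+\sum c_iZ(g_i)$ be the final divisor, and suppose that at least one step was
made. Take a point $x$ for which $c_x=c$ in the last step. It belonged to $A$ in every
step, so all the $g_i$ lie in $\fa_x$. Moreover the final divisor is lc at $x$.
Therefore
\[
\sum c_i\le\lct_x(D^0;\fa_x)\le\frac dk ,
\]
and $\prod(1+c_i)\le e^{d/k}$.
\end{proof}

\subsection*{The end of the proof}

Let $0<t<\tau(\Lambda)$, and take $\mu$ and $\Gamma$ from Proposition~\ref{limit}. Every
stage of dimension $0$ has weight at least $t$. For otherwise Lemma~\ref{isolate}, with
$Y=\Gamma$, would give the points of $\Gamma_D$ Lagrange functions in $\BF^2_{t\psi}$.
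Thus any bound, in terms of the densities alone, for the weight needed to reach
dimension $0$ is a bound for $\tau(\Lambda)$.

\medskip
\noindent(a) Apply Proposition~\ref{block} with $b=d-1$ and
$s=k\big((D_d/d!)^{1/d}+\ve\big)$. Condition \eqref{s-cond} holds for large $k$. If the
initial weight is $w$, the new weight is at most $e^{d/k}(w+s)-s$, which tends to
$w+d\big((D_d/d!)^{1/d}+\ve\big)$ as $k\to\infty$. Doing this for $d=n,\dots,1$ and
letting $\ve\to0$, we obtain
\[
\tau(\Lambda)\le\sum_{d=1}^nd\left(\frac{D_d(\Lambda)}{d!}\right)^{1/d}.
\]

\noindent(b) By (a), we may assume that $\delta=\delta(\Lambda)>0$. Let $m$ be the least
positive integer with
\[
m\ge(2+\log(m+1))\log n ,
\]
so that $m=O(\log n\log\log n)$. Put
\[
M=e(m+1),\qquad L=\log M,\qquad s=6M\delta .
\]
Given $d\ge1$, let $k=md$ and let $b$ be the largest integer strictly less than
$dL/(L+1)$. If $b<j\le d$, then $d\le j(1+1/L)$, and so
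\[
\binom{k+d-1}d\le M^d\le(eM)^j .
\]
Also $d\le2(b+1)$, which gives $d-b\le j+1\le2^j$. Since $D_j\le\delta^j$ and $2e<6$,
condition \eqref{s-cond} holds.

Each application of Proposition~\ref{block} therefore multiplies the bound for the
dimension by less than $L/(L+1)\le e^{-1/(L+1)}$, and multiplies the sum of the weight
and $s$ by at most $e^{1/m}$. As $m\ge(L+1)\log n$, we reach dimension $0$ after at most
$m$ applications. Hence
\[
\tau(\Lambda)\le(e-1)s\le30(m+1)\,\delta(\Lambda).
\]

Under either hypothesis of Theorem~\ref{suf-thm} we conclude that $\tau(\Lambda)<1$, and
Lemma~\ref{lagrange} finishes the proof. \qed

\section{Complete intersections: The proof of Theorem~\ref{ex-thm}}\label{ex-section}

Choose an integer $N$ such that every $s_jN^2$ is an integer at least $2$, and let
$\mathcal L=(N\Z[\ii])^n$. The torus $\C^n/\mathcal L$ carries base point free line
bundles $L_j$ of curvature $s_j\theta$. Their sections are entire functions $f$ for
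which $|f|e^{-s_j\vp}$ is periodic. By Bertini's theorem we can choose sections $f_j$ of
$L_j$ whose divisors are smooth and meet transversally. Let
\[
\Lambda=\{f_1=\dots=f_n=0\}\subset\C^n .
\]

\subsection*{The threshold}

Suppose that $\tau(\Lambda)<s:=s_1+\dots+s_n$, and take a function $F_\lambda$ of weight
$s$ as in \eqref{lag}. Summing its translates under the action of $\mathcal L$ that
defines $L_1\otimes\dots\otimes L_n$, we obtain a section $G$ of this bundle that
vanishes at all points of $\Lambda/\mathcal L$ except one. But the global residue
theorem \cite[Chapter 5]{gh}, applied to $G\,dz/(f_1\cdots f_n)$, says that
\[
\sum_{x\in\Lambda/\mathcal L}\frac{G(x)}{\det(\partial f_i/\partial z_j)(x)}=0 .
\]
This contradiction shows that $\tau(\Lambda)\ge s$.

\subsection*{The densities}

Fix $d$. For $1\le j\le d$ and $\ve\ge0$, put
\[
h_j^\ve=\ve\,h_{j0}+\sum_{i=j}^nf_i\,h_{ji},
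\]
where $h_{j0}$ and $h_{ji}$ are independent Gaussian functions of variances
$e^{2s_j\vp}$ and $e^{2(s_j-s_i)\vp}$. For $\ve>0$, the form attached to $h^\ve_j$ in
(G3) is
\[
\theta_j^\ve=s_j\theta+\tfrac12dd^c\log\Big(\ve^2+\sum_{i=j}^n|\hat f_i|^2\Big).
\]
It is periodic and satisfies the hypotheses of Lemma~\ref{stokes}. Fix $\rho>0$ such
that the balls $B(\lambda,\rho)$, $\lambda\in\Lambda$, are disjoint.

\begin{lem}\label{mass}
Given $M$ and $\eta>0$, there is $\ve>0$ with the following property. If
$\lambda\in\Lambda$, and $V\ni\lambda$ is an analytic subset of $B(\lambda,\rho)$ of pure
dimension $d$ and volume at most $M$, then
$\int_V\theta_1^\ve\wedge\dots\wedge\theta_d^\ve\ge1-\eta$.
\end{lem}

\begin{proof}
Otherwise there are $\ve_\nu\to0$ and corresponding counterexamples $V_\nu$. By
periodicity we may take $\lambda$ fixed. By Bishop's theorem \cite{bishop}, we may assume
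that $V_\nu$ converges to an analytic set $V\ni\lambda$ of pure dimension $d$.

The variance of $h_j^0$ vanishes only on $\{f_j=\dots=f_n=0\}$, which has dimension
$j-1$. So if we cut $V$ by $h_d^0,h^0_{d-1},\dots,h_1^0$, in this order, the dimension
almost surely drops each time. Thus $\lambda$ is almost surely an isolated zero on $V$ of
the map $h^0=(h^0_1,\dots,h_d^0)$.

Fix such an outcome. There are a small ball $B$ about $\lambda$ and a number $c>0$ such
that, for large $\nu$, we have $|h^{\ve_\nu}|\ge c$ on $V_\nu\cap\partial B$ and
$|h^{\ve_\nu}(\lambda)|<c$. Then $h^{\ve_\nu}$ is a proper map from the non-empty set
$V_\nu\cap B\cap\{|h^{\ve_\nu}|<c\}$ to the ball of radius $c$ in $\C^d$. Its fibers are
finite, so it is onto. Hence $h^{\ve_\nu}$ has a zero on $V_\nu$ with probability
tending to $1$. By (G3), this contradicts the choice of $V_\nu$.
\end{proof}

Finally, let $S$ and $V$ be as in the definition of $D_d(\Lambda,r)$, with $r>2\rho$.
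There are at most $\vol_\vp(V)/M$ points $\lambda\in S$ for which $V\cap B(\lambda,\rho)$
has volume greater than $M$. Lemma~\ref{mass} and \eqref{stokes-r} therefore give
\[
(1-\eta)\left(\#S-\frac{\vol_\vp(V)}M\right)\le
\left(d!\,s_1\cdots s_d+C_\ve r^{-2}\right)\vol_\vp(V).
\]
Letting $r\to\infty$, and then $M\to\infty$ and $\eta\to0$, we get
$D_d(\Lambda)\le d!\,s_1\cdots s_d$. \qed

\begin{thebibliography}{GHOR}

\bibitem[AS]{as} U. Angehrn and Y.-T. Siu, \emph{Effective freeness and point separation
for adjoint bundles}, Invent. Math. 122 (1995), 291--308.

\bibitem[BLPS]{blps} I. Benjamini, R. Lyons, Y. Peres and O. Schramm,
\emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. 9 (1999), 29--66.

\bibitem[BO]{bo} B. Berndtsson and J. Ortega-Cerd\`a, \emph{On interpolation and sampling
in Hilbert spaces of analytic functions}, J. Reine Angew. Math. 464 (1995), 109--128.

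\bibitem[B]{bishop} E. Bishop, \emph{Conditions for the analyticity of certain sets},
Michigan Math. J. 11 (1964), 289--304.

\bibitem[CP]{cp} M. Chardin and P. Philippon, \emph{R\'egularit\'e et interpolation},
J. Algebraic Geom. 8 (1999), 471--481.

\bibitem[DK]{dk} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex
singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole
Norm. Sup. 34 (2001), 525--556.

\bibitem[F1]{fujino-acc} O. Fujino, \emph{ACC for log canonical thresholds for complex
analytic spaces}, arXiv:2208.11872.

\bibitem[F2]{fujino-cone} O. Fujino, \emph{Cone and contraction theorem for projective
morphisms between complex analytic spaces}, MSJ Memoirs 42, 2024.

\bibitem[GH]{gh} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry},
Wiley, 1978.

\bibitem[GHOR]{ghor} K. Gr\"ochenig, A. Haimi, J. Ortega-Cerd\`a and J. L. Romero,
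\emph{Strict density inequalities for sampling and interpolation in weighted spaces of
holomorphic functions}, J. Funct. Anal. 277 (2019); arXiv:1808.02703.

\bibitem[HMX]{hmx} C. Hacon, J. McKernan and C. Xu, \emph{ACC for log canonical
thresholds}, Ann. of Math. 180 (2014), 523--571.

\bibitem[H]{helmke} S. Helmke, \emph{On Fujita's conjecture}, Duke Math. J. 88 (1997),
201--216.

\bibitem[KL]{kl} R. Kannan and L. Lov\'asz, \emph{Covering minima and lattice-point-free
convex bodies}, Ann. of Math. 128 (1988), 577--602.

\bibitem[K]{kawamata} Y. Kawamata, \emph{On Fujita's freeness conjecture for 3-folds and
4-folds}, Math. Ann. 308 (1997), 491--505.

\bibitem[L]{lindholm} N. Lindholm, \emph{Sampling in weighted $L^p$ spaces of entire
functions in $\C^n$ and estimates of the Bergman kernel}, J. Funct. Anal. 182 (2001),
390--426.

\bibitem[LW]{lw} F. Luef and X. Wang, \emph{Gaussian Gabor frames, Seshadri constants and
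generalized Buser-Sarnak invariants}, Geom. Funct. Anal. 33 (2023); arXiv:2107.04988.

\bibitem[MT]{mt} X. Massaneda and P. J. Thomas, \emph{Interpolating sequences for
Bargmann-Fock spaces in $\C^n$}, Indag. Math. 11 (2000), 115--127.

\bibitem[O]{fujita} OpenAI, \emph{Fujita's freeness conjecture}, preprint, September 2026,
github.com/openai/math.

\bibitem[OSV]{osv} J. Ortega-Cerd\`a, A. Schuster and D. Varolin, \emph{Interpolation and
sampling hypersurfaces for the Bargmann-Fock space in higher dimensions}, Math. Ann. 335
(2006), 79--107.

\bibitem[OS]{os} J. Ortega-Cerd\`a and K. Seip, \emph{Beurling-type density theorems for
weighted $L^p$ spaces of entire functions}, J. Anal. Math. 75 (1998), 247--266.

\bibitem[RS]{rs} J. Ramanathan and T. Steger, \emph{Incompleteness of sparse coherent
states}, Appl. Comput. Harmon. Anal. 2 (1995), 148--153.

\bibitem[S]{seip} K. Seip, \emph{Density theorems for sampling and interpolation in the
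Bargmann-Fock space I}, J. Reine Angew. Math. 429 (1992), 91--106.

\bibitem[SW]{sw} K. Seip and R. Wallst\'en, \emph{Density theorems for sampling and
interpolation in the Bargmann-Fock space II}, J. Reine Angew. Math. 429 (1992), 107--113.

\bibitem[SZ]{sz} B. Shiffman and S. Zelditch, \emph{Distribution of zeros of random and
quantum chaotic sections of positive line bundles}, Comm. Math. Phys. 200 (1999),
661--683.

\bibitem[WX]{wx} J. Wang and F. Xue, \emph{The flatness and subspace flatness
conjectures}, arXiv:2612.28987.

\end{thebibliography}

\end{document}
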